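\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\uf}{{\operatorname{uf}}}
\newcommand{\fr}{{\operatorname{fr}}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Scat}{\operatorname{Scat}}
\newcommand{\thet}{\vartheta}
\newcommand{\tB}{{\tilde B}}
\newcommand{\kk}{{\boldsymbol k}}
\newcommand{\br}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\title{A Short Proof of the Mutation Formula for Theta Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13F60}

\begin{document}

\begin{abstract}
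We give a short proof of Reading and Stella's formula for the change in theta functions under mutation of the initial seed. Earlier proofs first establish that the cluster scattering diagram is invariant under mutation and then construct a bijection between broken lines. We use neither step. Each coefficient of a theta function or of a scattering term is known near one point, and one induction shows that these known values force the formula. The invariance of the scattering diagram is a by-product. No condition on coefficients is needed beyond linear independence of the rows of the extended exchange matrix.
\end{abstract}

\maketitle

\section{Introduction}

Theta functions entered the theory of cluster algebras in the work of Gross, Hacking, Keel, and Kontsevich~\cite{GHKK}. They are sums over broken lines in the cluster scattering diagram, and that diagram is built from a chosen initial seed. It is therefore a basic problem to determine the effect of changing the seed.

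Reading and Stella~\cite{RS} solve this problem for the notion of mutation that keeps the positive chamber in place. Their theorem \cite[Theorems~1.1 and~4.2]{RS} can be summarized as follows. The exact formula is Corollary~\ref{RS formula} below.

\begin{Theorem}\label{intro thm}
If an extended exchange matrix has signed-nondegenerating coefficients, then any sequence of mutations leaves its theta functions unchanged, up to reindexing by the mutation map and up to factors that are Laurent monomials in the frozen variables.
\end{Theorem}

The earlier proofs that we know have three steps. The first, and longest, shows that the scattering diagram is invariant under mutation \cite[Theorem~1.24]{GHKK}. One verifies that the transformed diagram is consistent, and identifies it by means of a variant of the existence and uniqueness theorem over a larger monoid \cite[Theorem~1.28]{GHKK}. (See \cite[Section~6]{Nakanishi} for a detailed account and \cite[Theorem~4.2]{scatfan} for the version quoted in~\cite{RS}.) The second step matches broken lines bend by bend; this is \cite[Proposition~3.6]{GHKK} or \cite[Lemma~4.9]{RS}. The third moves the endpoint back to the positive chamber, using a theorem of Carl, Pumperla, and Siebert~\cite{CPS}. The quantum case in \cite[Appendix~A]{DM} builds on the classical one. For stability scattering diagrams, Mou~\cite{Mou} proves an analog of the first step by representation theory.

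In this paper, we replace the first two steps by one induction, resting on two observations. The coefficient of $\zeta^n$ in the scattering terms is known near the point $nB$, because added walls are outgoing. The coefficient of $z^p$ in a theta function is known when the endpoint is near $p$, because a broken line ending there with exponent $p$ cannot have bent. Mutation at $k$ respects both facts. A discrepancy of lowest degree between the original and mutated objects is too rigid to vanish near these points without vanishing everywhere.

Section~\ref{mut sec} contains the whole argument. It uses two results on a single scattering diagram, both of which already underlie the definition of $\thet_m$: the existence of the diagram and the change-of-endpoint theorem. We reprove the latter in Section~\ref{end sec}, so that existence is the only result about scattering diagrams that the proof takes on trust. We recover \cite[Theorem~1.24]{GHKK} along the way, but not the bijection on individual broken lines. Section~\ref{app sec} records the application to mutation symmetries given in~\cite{RS}.

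Several ingredients come from earlier work. That a consistent diagram is determined by its values at the points $nB$ is due to Kontsevich and Soibelman~\cite{KS}; see also \cite[Theorem~1.21]{GHKK}. The observation on broken lines is used to compute structure constants in the proof of \cite[Proposition~6.4]{GHKK}. A degree that ignores the index $k$ underlies \cite[Theorem~1.28]{GHKK}. What appears to be new is the use of the two observations together to compare the two seeds directly.

\section{Scattering diagrams and theta functions}\label{back sec}

We follow the conventions of~\cite{RS}. Nothing in this section is new.

\subsection{Context for scattering diagrams}

Let $I$ be a finite set, the disjoint union of $I_\uf$ and $I_\fr$. Let $\tB=[\epsilon_{ij}]_{i\in I_\uf,\,j\in I}$ be an integer matrix with linearly independent rows, and let $B$ be its square submatrix indexed by $I_\uf$. We assume given positive integers $d_i$ with $d_i\epsilon_{ij}=-d_j\epsilon_{ji}$ for $i,j\in I_\uf$. Subscripts on vectors denote coordinates.

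\begin{itemize}
\item $N_\uf$ is the lattice with basis $(e_i:i\in I_\uf)$, ordered componentwise, and $N^\circ_\uf$ is the sublattice spanned by the $d_ie_i$.
\item $M^\circ=\ZZ^I$ contains $M^\circ_\uf=\ZZ^{I_\uf}$, and $V^*=\RR^{I_\uf}$. Deleting the frozen coordinates of $p\in M^\circ$ gives $\bar p\in V^*$.
\item $\br{p,n}=\sum_{i\in I_\uf}p_in_i/d_i$, for $n\in N_\uf$ and $p$ in $M^\circ$ or $V^*$. Regarding $n$ as a row vector, we have $n\tB\in M^\circ$, $nB\in V^*$, and $\br{nB,n}=0$.
\item $z^p=\prod_{j\in I}z_j^{p_j}$ and $\zeta^n=z^{n\tB}$. Also $\zeta_i=\zeta^{e_i}$ and $\sigma_i=\prod_{j\in I_\fr}z_j^{\epsilon_{ij}}$. Coefficients lie in a field $\Bbbk$ of characteristic~$0$.
\end{itemize}

A \emph{rational hyperplane} is a hyperplane $n^\perp\subset V^*$ with $0\ne n\in N_\uf$. A point is \emph{general} if it lies on no rational hyperplane and \emph{subgeneral} if it lies on exactly one. A piecewise-linear path with general vertices is \emph{generic} if all its points are general or subgeneral. There are only countably many rational hyperplanes, so subgeneral points are dense in each of them, and any two general points of a convex open set are joined by a generic path in that set.

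A function on general points is \emph{piecewise constant} if it is constant on the regions of some finite arrangement of rational hyperplanes. At a subgeneral point it has two one-sided limits, whose difference is its \emph{jump}. If it has no jumps in a convex open set, then it is constant there.

\subsection{Scattering diagrams}

A \emph{wall} consists of a closed rational polyhedral cone of codimension~$1$ in some $n^\perp$, with $n>0$ primitive, and a \emph{scattering term}, which is a power series in $\zeta^n$ with constant term~$1$. The wall is \emph{outgoing} if the cone does not contain $nB$. A \emph{scattering diagram} is a collection of walls, only finitely many of which are nontrivial to any given order in $\zeta$.

For subgeneral $x$, let $f_x$ be the product of the scattering terms of the walls containing $x$. Let $a$ be a primitive vector of $N^\circ_\uf$ with $x\in a^\perp$. Crossing at $x$, from the side where $a$ is positive to the side where it is negative, acts by
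\begin{equation}\label{cross}
z^p\longmapsto z^pf_x^{\br{p,a}}.
\end{equation}
Composing these maps along a generic path gives its \emph{path-ordered product}. The diagram is \emph{consistent} if this product depends only on the endpoints. By \cite[Theorem~1.12]{GHKK}, there is a consistent diagram $\Scat(\tB)$, unique up to equivalence, made of the walls $(e_i^\perp,1+\zeta_i)$ for $i\in I_\uf$ and of outgoing walls. From now on, $f_x$ refers to this diagram.

\begin{Lemma}\label{wall lem}
Let $0\neq n\in N_\uf$ and $k\in I_\uf$.
\begin{enumerate}[label=\rm(\arabic*)]
\item For subgeneral $x\in n^\perp$ near $nB$, the coefficient of $\zeta^n$ in $f_x$ is $1$ if $n$ is one of the $e_i$, and is $0$ otherwise.
\item For every subgeneral $x\in e_k^\perp$, we have $f_x=1+\zeta_k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Only finitely many walls in $n^\perp$ can affect the coefficient in~(1). The outgoing ones are closed and miss $nB$, so they miss $x$. This proves~(1). Modulo the $\zeta_i$ with $i\ne k$, all nontrivial walls lie in $e_k^\perp$. Consistency, applied to $z_k$ and a loop crossing $e_k^\perp$ at $x$ and back at $y$, gives $f_x=f_y$. Now (2) follows from~(1).
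\end{proof}

\subsection{Theta functions}

Let $m\in M^\circ$ and let $Q$ be general. A \emph{broken line} for $m$ with endpoint $Q$ is a piecewise-linear path $(-\infty,0]\to V^*$ that ends at $Q$ and has finitely many domains of linearity. Each domain carries a label $cz^p$ and is traversed with velocity $-\bar p$. The first label is $z^m$. Each bend occurs at a subgeneral point $x\in a^\perp$, with $a$ as in~\eqref{cross}, and multiplies the label $cz^p$ by a nonconstant term of $f_x^{|\br{p,a}|}$. (Since $Q$ is general and the velocities are rational, the usual genericity condition holds automatically.)

The \emph{theta function} $\thet_{Q,m}\in z^m\Bbbk[[\zeta]]$ is the sum of the last labels of these broken lines. Adding to $m$ a vector $m_1$ supported on $I_\fr$ multiplies $\thet_{Q,m}$ by $z^{m_1}$.

The following is the change-of-endpoint theorem (\cite{CPS}, \cite[Theorem~3.5]{GHKK}).

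\begin{Theorem}\label{endpoint}
The path-ordered product along a generic path from $Q$ to $Q'$ sends $\thet_{Q,m}$ to $\thet_{Q',m}$.
\end{Theorem}

Only the hyperplanes $b^\perp$ with $0<b\le n$ can affect the coefficient of $z^m\zeta^n$. So each coefficient of $\thet_{Q,m}$ is piecewise constant in $Q$, and at a subgeneral point the two limits of $\thet_{Q,m}$, taken coefficientwise, are related by~\eqref{cross}. In particular, $\thet_{Q,m}$ is the same for all general $Q$ in the positive orthant. This common value is $\thet_m$.

\begin{Lemma}\label{theta lem}
Let $m,p\in M^\circ$. For general $Q$ near $\bar p$, the coefficient of $z^p$ in $\thet_{Q,m}$ is $1$ if $p=m$, and is $0$ otherwise.
\end{Lemma}

\begin{proof}
We may assume $p=m+n\tB$ with $n\ge0$. If a broken line with last exponent $p$ bends, its last bend is at a point $Q+t\bar p$, with $t>0$, on one of the finitely many hyperplanes $b^\perp$ with $0<b\le n$, and $\br{p,b}\ne0$. For $Q$ near $\bar p$, the numbers $\br{Q,b}$ and $\br{p,b}$ have the same sign, so there is no such point.
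\end{proof}

\subsection{Matrix mutation and mutation maps}

Fix $k\in I_\uf$ and write $[u]_+=\max(u,0)$. The matrix $\tB'=\mu_k(\tB)$ has entries $\epsilon'_{ij}=-\epsilon_{ij}$ if $k\in\{i,j\}$, and otherwise
\[
\epsilon'_{ij}=\epsilon_{ij}+[\mp\epsilon_{ik}]_+\epsilon_{kj}+\epsilon_{ik}[\pm\epsilon_{kj}]_+ ,
\]
for either choice of sign. Primes mark objects defined from $\tB'$, with the same $d_i$. Define linear involutions $T_\pm$ of $M^\circ$ and $S_\pm$ of $N_\uf$ by
\begin{align*}
(T_\pm p)_k&=-p_k, & (T_\pm p)_j&=p_j+p_k[\pm\epsilon_{kj}]_+\quad(j\ne k),\\
S_\pm e_k&=-e_k, & S_\pm e_i&=e_i+[\mp\epsilon_{ik}]_+e_k\quad(i\ne k).
\end{align*}
The formula for $T_\pm$ also defines maps of $V^*$. These fix $e_k^\perp$ pointwise and exchange the open halfspaces $H_\pm=\{x:\pm x_k>0\}$. The \emph{mutation map} is the bijection $\eta$ of $M^\circ$ given by $\eta(p)=T_\pm p$ when $\pm p_k\ge0$. Its unfrozen part is the map $\eta^B_k$ of~\cite{RS}. We have
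\begin{equation}\label{TS}
T_\pm(n\tB)=(S_\pm n)\tB',\qquad
\br{T_\pm p,S_\pm n}=\br{p,n},\qquad
T_-p=T_+p+p_k\,e_k\tB'.
\end{equation}
For $n=e_i$, the first identity is the formula for $\epsilon'_{ij}$. It shows that the rows of $\tB'$ are independent. The second follows from $d_i[\mp\epsilon_{ik}]_+=d_k[\pm\epsilon_{ki}]_+$, which also shows that $S_\pm$ preserves $N_\uf^\circ$. The third follows from $[u]_+-[-u]_+=u$.

We let $T_\pm$ act on series by $z^p\mapsto(z')^{T_\pm p}$. Thus $T_\pm\zeta^n=(\zeta')^{S_\pm n}$, and $T_\pm\zeta_k=(\zeta_k')^{-1}$.

\section{Mutation of theta functions}\label{mut sec}

The primed and unprimed variables are related by $z'_j=z_j$ for $j\ne k$ and by the exchange relation $z_kz_k'=(1+\zeta_k)\prod_{j\in I}z_j^{[-\epsilon_{kj}]_+}$. Equivalently,
\begin{equation}\label{exch}
z^p=T_-\bigl((1+\zeta_k)^{p_k}z^p\bigr)\qquad\text{for all }p\in M^\circ.
\end{equation}
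For signed-nondegenerating coefficients, these relations give \cite[(4.1)--(4.6)]{RS}.

Theta functions can be infinite series, so we specify how \eqref{exch} is applied. A \emph{string} is a coset $L$ of $\ZZ\,e_k\tB$ in $M^\circ$. The $k$th coordinate is constant on $L$, and we call its value the \emph{level} of $L$. By \eqref{TS}, $L'=T_+L=T_-L$ is a string for $\tB'$, of the opposite level. The \emph{$L$-part} of a series is the sum of its terms with exponents in $L$. We apply \eqref{exch} to one string at a time.

\begin{Theorem}\label{main}
For every $m\in M^\circ$, we have $\thet'_{\eta(m)}=\thet_m$. That is, for each string $L$, the $L$-part of $\thet_m$ and the $L'$-part of $\thet'_{\eta(m)}$ are Laurent polynomials, and \eqref{exch} identifies them.
\end{Theorem}

We first deduce the formula of Reading and Stella. The matrix $\tB$ has \emph{signed-nondegenerating coefficients} if, in $\tB$ and in every matrix obtained from it by mutations, the rows of the frozen part are linearly independent and each is nonnegative or nonpositive. The sign of the $k$th such row of $\tB$ is written $\sgn(\sigma_k)$.

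\begin{Corollary}[{\cite[Theorem~4.2]{RS}}]\label{RS formula}
Suppose $\tB$ has signed-nondegenerating coefficients. For $m\in M^\circ_\uf$ and $m'=\eta_k^B(m)$,
\[
\thet'_{m'}=\thet_m\cdot\sigma_k^{-[\sgn(\sigma_k)\br{m,d_ke_k}]_+}.
\]
\end{Corollary}

\begin{proof}
We have $\br{m,d_ke_k}=m_k$. Choose the sign so that $\pm m_k\ge0$. For $j\in I_\fr$, the $j$th coordinate of $\eta(m)$ is $m_k[\pm\epsilon_{kj}]_+=\epsilon_{kj}[\sgn(\sigma_k)m_k]_+$. Hence $\thet'_{\eta(m)}=\thet'_{m'}\cdot\sigma_k^{[\sgn(\sigma_k)m_k]_+}$.
\end{proof}

Repeated application gives Theorem~\ref{intro thm}.

To prove Theorem~\ref{main}, we pull the primed objects back. For general $Q\in H_\pm$ and subgeneral $x\in H_\pm$, set
\[
\hat\thet_{Q,m}=T_\pm^{-1}\bigl(\thet'_{T_\pm Q,\,\eta(m)}\bigr),\qquad
\hat f_x=T_\pm^{-1}\bigl(f'_{T_\pm x}\bigr).
\]
We list five properties shared by $(\thet,f)$ and $(\hat\thet,\hat f)$, and then show that they force equality. Let $P=\{n\in N_\uf:n_i\ge0\text{ for }i\ne k\}$. The \emph{degree} of $n\in P$, and of a term $\zeta^n$ or $z^m\zeta^n$, is $|n|=\sum_{i\ne k}n_i$.

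\begin{Proposition}\label{shared}
The following statements hold for $(\thet,f)$, and also with $(\hat\thet,\hat f)$ in its place.
\begin{enumerate}[label=\rm(\roman*), ref=(\roman*)]
\item\label{supp} The terms of $\thet_{Q,m}$ are multiples of $z^m\zeta^n$ with $n\in P$, and their coefficients are piecewise constant in $Q$. For subgeneral $x\notin e_k^\perp$, the terms of $f_x-1$ are multiples of $\zeta^n$ with $n\in P$, $|n|>0$, and $x\in n^\perp$.
\item\label{inside} At a subgeneral $x\notin e_k^\perp$, the two limits of $\thet_{Q,m}$ are related by~\eqref{cross}.
\item\label{across} Let $L$ be a string of level $\lambda$. At a subgeneral $x\in e_k^\perp$, let $u_\pm$ be the $L$-part of the limit of $\thet_{Q,m}$ from $H_\pm$. Then
\[
u_-=(1+\zeta_k)^{\lambda}u_+\ \text{ if }\lambda\ge0,\qquad
u_+=(1+\zeta_k)^{-\lambda}u_-\ \text{ if }\lambda\le0.
\]
\item\label{norm theta} If $\pm p_k\ge0$, then for general $Q\in H_\pm$ near $\bar p$, the coefficient of $z^p$ in $\thet_{Q,m}$ is $1$ if $p=m$ and $0$ otherwise.
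\item\label{norm wall} If $n\in P$, $|n|>0$, and $\pm(nB)_k\ge0$, then for subgeneral $x\in n^\perp\cap H_\pm$ near $nB$, the coefficient of $\zeta^n$ in $f_x$ is $1$ if $n$ is one of the $e_i$ and $0$ otherwise.
\end{enumerate}
\end{Proposition}

In \ref{across} we multiply only by polynomials. So the same formulas make sense for series in $\zeta_k$, for series in $\zeta_k^{-1}$, and for their differences.

\begin{proof}
For $(\thet,f)$, these statements are Theorem~\ref{endpoint} and Lemmas~\ref{wall lem} and~\ref{theta lem}. They therefore hold for $(\thet',f')$ as well, and we pull them back using~\eqref{TS}.

Property \ref{supp} pulls back because $S_\pm$ changes only the $k$th coordinate and $T_\pm^{-1}\eta(m)$ is in the string of $m$. Property \ref{inside} pulls back because $T_\pm$ and $S_\pm$ preserve the pairing and $S_\pm$ preserves $N^\circ_\uf$. Property \ref{norm theta} pulls back because $T_\pm p=\eta(p)$, which equals $\eta(m)$ only for $p=m$.

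For \ref{across}, let $u'_\pm$ be the $L'$-parts of the limits of $\thet'_{Q,\eta(m)}$ at $x$. Then $u'_+=T_-\hat u_-$ and $u'_-=T_+\hat u_+=T_-(\zeta_k^\lambda\hat u_+)$. The level of $L'$ is $-\lambda$, so applying $T_-^{-1}$ to the primed relations gives
\[
\hat u_-=(1+\zeta_k^{-1})^\lambda\,\zeta_k^\lambda\hat u_+\ \text{ if }\lambda\ge0,\qquad
\zeta_k^\lambda\hat u_+=(1+\zeta_k^{-1})^{-\lambda}\hat u_-\ \text{ if }\lambda\le0.
\]
These are the required formulas.

For \ref{norm wall}, the point $T_\pm x$ is near $(S_\pm n)B'$, so we must check that $S_\pm n$ is a basis vector exactly when $n$ is. Either condition forces $n\in e_i+\ZZ e_k$ for some $i\ne k$. Then $\pm\epsilon_{ik}=\pm(nB)_k\ge0$, so $S_\pm e_i=e_i$. Thus $S_\pm n=e_i$ exactly when $n=e_i$.
\end{proof}

\begin{Proposition}\label{equal}
We have $f_x=\hat f_x$ for all subgeneral $x\notin e_k^\perp$, and $\thet_{Q,m}=\hat\thet_{Q,m}$ for all $m\in M^\circ$ and all general $Q$.
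\end{Proposition}

\begin{proof}
For $n\in P$, let $\Gamma_n(x)$ be the coefficient of $\zeta^n$ in $f_x-\hat f_x$, and let $\Delta_{m,n}(Q)$ be the coefficient of $z^m\zeta^n$ in $\thet_{Q,m}-\hat\thet_{Q,m}$. We show by induction on $r=|n|\ge0$ that these all vanish.

Let $n$ range over one coset of $\ZZ e_k$ of degree $r$. For a given $m$, the exponents $m+n\tB$ then form a string, of some level $\lambda$. Choose a sign $s$ with $s\lambda\ge0$. We will use the following observation twice.
\begin{itemize}
\item[($*$)] If none of these $\Delta_{m,n}$ jumps in $H_s$, then they all vanish on $H_s$, and their limits from $H_{-s}$ vanish at every subgeneral point of $e_k^\perp$.
\end{itemize}
Indeed, each is constant on $H_s$, and the constant is $0$ by \ref{norm theta}. The second assertion then follows from \ref{across}.

\medskip\noindent
\textbf{Step 1:} \emph{Scattering terms.}
If $r=0$, then $\Gamma_n=0$ by \ref{supp}. Suppose $r>0$, and take $m$ with $m_k=0$ and $m_i=1$ for $i\ne k$, so that $\br{m,n}>0$. By \ref{supp} and \ref{inside}, terms of degree $0$ in $\thet_{Q,m}$ and $\hat\thet_{Q,m}$ do not jump in $H_+$ or $H_-$. Since $m_k=0$, property \ref{norm theta} applies to them in both halfspaces. So both series have degree-$0$ part $z^m$ for all $Q$.

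Consequently, at a subgeneral $x\in a^\perp$ outside $e_k^\perp$, the map \eqref{cross} changes the coefficient of $z^m\zeta^n$ by $\br{m,a}$ times the coefficient of $\zeta^n$ in the scattering term, plus an expression in coefficients of degree less than $r$. By induction, that expression is the same with and without hats. Hence
\begin{equation}\label{jump}
\text{the jump of $\Delta_{m,n}$ at $x$ is }\br{m,a}\,\Gamma_n(x).
\end{equation}
By \ref{supp}, this is zero unless $a^\perp=n^\perp$, and in that case $\br{m,a}\ne0$. So $\Delta_{m,n}$ is constant on each of the four quadrants cut out by $e_k^\perp$ and $n^\perp$. By \eqref{jump} again, $\Gamma_n$ is constant on $n^\perp\cap H_s$.

Since $\lambda=(nB)_k$, the point $nB$ is in the closure of $n^\perp\cap H_s$, so this constant is $0$ by \ref{norm wall}. Thus ($*$) applies. It shows that $\Delta_{m,n}$ vanishes on $H_s$, and also on the other two quadrants, because each has a facet in $e_k^\perp$. Now \eqref{jump} gives $\Gamma_n=0$ everywhere.

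\medskip\noindent
\textbf{Step 2:} \emph{Theta functions.}
Let $m$ be arbitrary. Outside $e_k^\perp$, the jump of a coefficient of degree $r$ depends only on the scattering term in degrees at most $r$ and on the theta function in degrees less than $r$. By Step~1 and induction, these are the same with and without hats. So $\Delta_{m,n}$ is constant on $H_+$ and on $H_-$, and ($*$) shows that both constants are~$0$.
\end{proof}

The first equality in Proposition~\ref{equal} is the mutation invariance of $\Scat(\tB)$.

\begin{proof}[Proof of Theorem~\ref{main}]
Choose a subgeneral $x\in e_k^\perp$ with $x_i>0$ for all $i\ne k$, and use the notation of~\ref{across}. Proposition~\ref{equal} gives $u_\pm=\hat u_\pm$. The powers of $\zeta_k$ are bounded below in $u_\pm$ and bounded above in $\hat u_\pm$, so these are Laurent polynomials.

Points of $H_+$ near $x$ are in the positive orthant, so $u_+$ is the $L$-part of $\thet_m$. Points of $H_-$ near $x$ are sent into the positive orthant by $T_-$, so $T_-\hat u_-$ is the $L'$-part of $\thet'_{\eta(m)}$. Finally, \eqref{exch} and \ref{across} give
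\[
u_+=T_-\bigl((1+\zeta_k)^\lambda u_+\bigr)=T_-u_-=T_-\hat u_-.\qedhere
\]
\end{proof}

\begin{Example}
Take $B=\left[\begin{smallmatrix}0&-3\\1&\hphantom{-}0\end{smallmatrix}\right]$ with principal coefficients, $k=1$, and $m=[-2,3]$. By \cite[Example~2.1]{RS},
\[
\thet_m=z^m\bigl((1+\zeta_1)^2+3\zeta_1(1+\zeta_1)\zeta_2+3\zeta_1^2\zeta_2^2+\zeta_1^2\zeta_2^3\bigr).
\]
The four summands lie on strings of levels $\lambda=-2,-1,0,1$. Multiply each by $(1+\zeta_1)^\lambda$ and apply $T_-$, which sends $\zeta_1$ to $(\zeta_1')^{-1}$ and $\zeta_2$ to $\zeta_1'\zeta_2'$. The result is
\[
\thet'_{[2,-3]}=(z_1')^2(z_2')^{-3}\bigl(1+3\zeta_2'+3(\zeta_2')^2+(1+\zeta_1')(\zeta_2')^3\bigr),
\]
in agreement with \cite[Example~4.11]{RS}.
\end{Example}

\section{Application to mutation symmetry}\label{app sec}

The principal application in~\cite{RS} needs only the mutation formula, and not the bijection on broken lines. We recall it, with the argument given there.

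Assume signed-nondegenerating coefficients. Let $\Theta$ be the set of $m\in M^\circ_\uf$ for which only finitely many broken lines contribute to $\thet_m$. By \cite[Theorem~7.5]{GHKK}, a product of theta functions indexed by $\Theta$ is a finite $\Bbbk[\sigma^{\pm1}]$-linear combination of theta functions indexed by $\Theta$. The combination is unique, because the elements $\sigma^n\thet_m$ have distinct leading monomials $\sigma^nz^m$. For a sequence $\kk$ of indices, $\mu_\kk$ and $\eta^B_\kk$ denote the composite mutation and mutation map.

\begin{Corollary}[{\cite[Theorem~5.1]{RS}}]
Suppose $\mu_\kk(B)=B$ and $p_1,\dots,p_\ell\in\Theta$ have finite $\eta^B_\kk$-orbits. If $\thet_m$ occurs in the expansion of $\thet_{p_1}\cdots\thet_{p_\ell}$, then $m$ has a finite $\eta_\kk^B$-orbit.
\end{Corollary}

\begin{proof}
Replacing $\kk$ by a power, we may assume that $\eta_\kk^B$ fixes each $p_i$. Let $X$ be the finite set of indices that occur. Mutation does not change the ring $\Bbbk[\sigma^{\pm1}]$, so by Corollary~\ref{RS formula}, the set of indices for the corresponding product for $\mu_\kk(\tB)$ is $\eta_\kk^B(X)$. But $\mu_\kk(\tB)$ and $\tB$ both extend $B$, so their scattering diagrams and theta functions differ only by renaming the $\sigma_i$ and the unfrozen $z_i$. Hence $\eta^B_\kk(X)=X$.
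\end{proof}

\section{Change of endpoint}\label{end sec}

For completeness, we prove Theorem~\ref{endpoint} from the definitions. Mutation plays no part here.

\begin{proof}[Proof of Theorem~\ref{endpoint}]
Fix $m$ and a general point $Q_0$. Given $F\in z^m\Bbbk[[\zeta]]$, let $F_Q$ be its image under the path-ordered product from $Q_0$ to $Q$, which is well defined by consistency. It suffices to find $F$ such that $F_Q=\thet_{Q,m}$ for all general $Q$.

For $n\ge0$, write $p=m+n\tB$ and let $F_Q[n]$ be the coefficient of $z^p$ in $F_Q$. Crossing at $x\in a^\perp$ from the positive side adds to $F_Q[n]$ the quantity
\begin{equation}\label{rec}
\sum_b F_Q[b]\cdot\bigl(\text{coefficient of $\zeta^{n-b}$ in }f_x^{\br{p,a}}\bigr),
\end{equation}
summed over $0\le b<n$ with $n-b$ parallel to $a$. (For such $b$ we have $\br{m+b\tB,a}=\br{p,a}$.) Only finitely many hyperplanes contribute, and those containing $\bar p$ contribute nothing. So $F_Q[n]$ has one value for all general $Q$ near $\bar p$. This value is $F_{Q_0}[n]$ plus a linear combination of the $F_{Q_0}[b]$ with $b<n$. We can therefore choose the coefficients of $F$ recursively so that the value is $1$ for $n=0$ and $0$ for $n>0$.

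We show by induction on $n$ that $F_Q[n]$ is the coefficient of $z^p$ in $\thet_{Q,m}$. Travel to $Q$ along the ray $Q+t\bar p$, starting from a large $t$. The ray consists of general and subgeneral points, since $Q$ is general and $\bar p$ is rational. The starting point is a positive multiple of a point near $\bar p$. So the coefficient starts at $1$ if $n=0$ and at $0$ otherwise, which accounts for the broken line without bends.

At each crossing $x\in a^\perp$, choose the sign of $a$ so that $\br{p,a}>0$. We arrive from the positive side, and \eqref{rec} is added. The factor $F_Q[b]$ in \eqref{rec} may be evaluated at a general point $x+t(\bar m+bB)$ with $t>0$ small. By induction, it is the sum of the coefficients of the broken lines that arrive at $x$ with exponent $m+b\tB$. Thus \eqref{rec} is the contribution of the broken lines that end at $Q$ with exponent $p$ and have their last bend at $x$. Summing over $x$ completes the induction.
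\end{proof}

\end{document}
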